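\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
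\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\newtheorem{mainquestion}[mainthm]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A $p$-adic Ramis theorem for local differential Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the linear algebraic groups that occur as differential Galois groups over the field of convergent Laurent series with coefficients in $\mathbb{C}_p$. This solves the $p$-adic form of the local inverse problem, which Ramis solved over the complex numbers. The answer agrees with that of Ramis for connected groups, but in general it is more restrictive and depends on $p$. The main step is a density theorem in which weight spaces with $p$-adic Liouville weights replace the Stokes matrices.
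\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$, for instance $C=\mathbb{C}_p$. Write $K=C(\{z\})$ for the field of germs of meromorphic functions at the origin, with the derivation $\theta=z\,d/dz$. The \emph{local inverse problem} asks which linear algebraic groups over $C$ are differential Galois groups over $K$. This article gives the following answer.

\begin{mainthm}\label{thm:main}
Let $G$ be a linear algebraic group over $C$, and let $Z$ be the largest central torus of $G^\circ$. For $\gamma\in G$, let $L_\gamma$ be the smallest closed normal subgroup of $G$ containing every torus that commutes with $\gamma$. Then $G$ is the Galois group of a differential module over $K$ if and only if there is an element $\gamma\in G$ of finite order such that
\begin{enumerate}
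\item[(i)] $\gamma$ generates $G/G^\circ$;
\item[(ii)] $G/L_\gamma Z$ is commutative, and its identity component is trivial or $\Ga$;
\item[(iii)] the $p$-primary component $\gamma_p$ of $\gamma$ centralizes $L_\gamma$.
\end{enumerate}
The same criterion, with $Z$ replaced by the trivial group, characterizes the Galois groups of regular singular modules.
\end{mainthm}

It helps to recall the complex picture first. Over $\mathbb{C}(\{z\})$, formal solutions at a regular singularity converge, and the Galois group is the Zariski closure of the monodromy. At an irregular singularity they may diverge. The density theorem of Ramis says that the Galois group is then generated by the formal Galois group and the Stokes matrices (see \cite{MR} and \cite[Chapter~8]{vdPS}). Ramis went on to prove that $G$ is a differential Galois group over $\mathbb{C}(\{z\})$ exactly when $G/L(G)$ has a Zariski dense cyclic subgroup, where $L(G)$ is the subgroup generated by all tori (see \cite{MS}, \cite{vdP} and \cite[Chapter~11]{vdPS}).

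Over $K$, divergence has a different cause. Irregularity does no harm, because the integers are bounded. On the other hand, the regular singular equation $(\theta-a)f=z/(1-z)$ has the solution $\sum_{n\geqslant1}z^n/(n-a)$, which diverges when $a\notin\Z$ is extremely well approximated by positive integers. The sectorial summation that produces Stokes matrices is not available for such series. The next statement compares the two theories.

\begin{maincor}\label{cor:main}
Let $G$ be a linear algebraic group over $C$.
\begin{enumerate}
\item If $G$ is connected, then it is a differential Galois group over $K$ if and only if $G/L(G)$ is trivial or $\Ga$. In that case it is the Galois group of a regular singular module.
\item If $G^\circ$ is reductive, then $G$ is a differential Galois group over $K$ if and only if $G/G^\circ$ is cyclic and acts on the Dynkin diagram of $G^\circ$ through a group of order prime to $p$.
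\item The group $\Ga^2\rtimes \mathrm{O}_2$ of plane isometries is not a differential Galois group over $K$, for any $p$.
\end{enumerate}
\end{maincor}

\begin{mainrmk}
For $n\geqslant 2$, the group $\mathrm{O}_{2n}$ therefore occurs if and only if $p\neq2$, and the wreath product $\SL_2\wr(\Z/m)$ occurs if and only if $p\nmid m$. All of these groups, and the one in (3), satisfy the criterion of Ramis.
\end{mainrmk}

The equations constructed below have coefficients that converge for all $z\neq0$, but they are usually not rational. We leave the following open.

\begin{mainquestion}
Is every group in Theorem~\ref{thm:main} the Galois group over $K$ of an equation with coefficients in $C(z)$?
\end{mainquestion}

\subsection{Liouville weights}\label{ss:weights}

The exponents responsible for divergence are the numbers of type zero in the sense of \cite[Chapter~VI]{DGS}.

\begin{maindef}
Let $\sL$ be the set of $a\in C$ such that $\liminf_{n\to+\infty}|n-a|^{1/n}=0$. We call its elements \emph{Liouville numbers}. Only positive integers $n$ enter this definition.
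\end{maindef}

Differential modules over $\hK=C(\!(z)\!)$ are the representations of a proalgebraic group
\[
\Pi=(\TT\rtimes\DD)\times\Ga .
\]
Here $\TT$ is the exponential torus, and $\DD=\Hom(C/\Z,\Gm)$ records the exponents (see \S\ref{ss:formal}). For a representation $W$ of $\Pi$ and $a\in C$, put
\[
W_a=\{w\in W^{\TT} : hw=h(a)w \text{ for all } h\in\DD\}.
\]
We say that $a$ is a \emph{Liouville weight} of $W$ if $a\in\sL$ and $W_a\neq0$. The Galois group $G$ of a module over $K$ comes with a homomorphism $\rho\colon\Pi\to G$, whose image is the formal Galois group. In particular $\Pi$ acts on $\fg=\Lie G$. For $a\in\sL$ the space $\fg_a$ consists of nilpotent elements (Lemma~\ref{lem:weights}).

\begin{mainthm}[Density]\label{thm:density}
The Galois group $G$ of a differential module over $K$ is generated, as an algebraic group, by $\rho(\Pi)$ and the sets $\exp(\fg_a)$ with $a\in\sL$.
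\end{mainthm}

This is the only constraint that the formal type imposes on the Galois group.

\begin{mainthm}[Realization]\label{thm:realization}
Let $G\subset\GL(V)$ be a linear algebraic group and $\rho\colon\Pi\to G$ a homomorphism of proalgebraic groups. Suppose that $G$ is generated by $\rho(\Pi)$ and the sets $\exp(\fg_a)$ with $a\in\sL$. Then there is a differential module over $K$ with solution space $V$, formal type $\rho$ and Galois group $G$. Its matrix may be taken to be the sum of a Laurent polynomial and an entire series.
\end{mainthm}

For example, consider regular singular modules of rank two with trivial determinant and exponent difference $a$. One of them has Galois group $\SL_2$ if and only if both $a$ and $-a$ lie in $\sL$.

\subsection{Related results}

Clark \cite{Clark} proved that a formal solution of a linear equation over $K$ converges when the indicial roots are non-Liouville. See \cite{DGS} for the notion of type, and \cite[\S\S9--10]{GW} for a recent account of Clark's theorem. Baldassarri \cite{Bal} proved that the formal decomposition of a module converges under a non-Liouville hypothesis on the differences of its exponents. In that situation the Galois group equals the formal one. Sibuya and Sperber \cite{SS} obtained convergence for nonlinear equations, under arithmetic hypotheses stronger than the one needed here.

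The closest earlier work is that of van der Put and Taelman \cite{vdPT}, who studied the effect of Liouville exponents on the Galois group. They settled equations of order two and proposed a conjecture for higher order. Theorems~\ref{thm:density} and~\ref{thm:realization} describe this effect in every order. We have not been able to compare them with the wording of that conjecture, and we make no claim about its exact statement.

\subsection{Small divisors}

We now outline the proofs, beginning with Theorem~\ref{thm:density}. Let $H\subset G$ be the subgroup generated as in that theorem. By Chevalley's theorem $H$ is the stabilizer of a line in a representation $W$. This line gives a formal horizontal vector $y$, and it suffices to prove that $y$ converges. Clark's theorem does not apply, since $W$ may have many Liouville weights. However, $y$ also satisfies the polynomial equations of a cone over $G/H$, and the tangent space of this cone has no Liouville weight.

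There are thus two recursions for the coefficients of $y$. The linear one has uncontrolled divisors at a very sparse set of indices. The nonlinear one has divisors that are at worst exponentially small, but iterating it raises each divisor to high powers. We use the nonlinear recursion at the sparse indices and the linear recursion everywhere else. This gives an extension of Clark's theorem (Theorem~\ref{thm:scalar}).

\subsection{Lacunary gauge transformations}

For Theorem~\ref{thm:realization}, we perturb the formal normal form by a term $\varepsilon z^nX$, where $X\in\fg_a$ and $n$ is very close to $a$. The perturbation is removed by a gauge transformation that is polynomial in $z$ but has very large coefficients. A sufficiently lacunary product of such transformations yields a convergent equation with divergence in every prescribed direction.

Theorem~\ref{thm:main} is then a matter of group theory. Condition (iii) appears because Liouville numbers lie in $\Z_p$, while $\Z_p/\Z$ has no $p$-torsion.

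\subsection{Notation and convention}

\begin{itemize}
\item The absolute value satisfies $|p|=p^{-1}$. Logarithms are taken in base $p$, and $\log^+=\max(0,\log)$.
\item We write $\mO=C\{z\}$ for the ring of convergent power series. Finite dimensional $C$-vector spaces are given sup norms, and $|\sum y_nz^n|_r=\sup_n|y_n|r^n$.
\item Representations are algebraic and finite dimensional. The subgroup generated by a set always means the closed subgroup it generates.
\item We use standard facts on algebraic groups in characteristic zero \cite{Borel}. Among them is \emph{Chevalley's theorem}: a closed subgroup $H\subset G$ is the stabilizer of a line $Cw$ in some representation of $G$, and then $\Lie H=\{X\in\Lie G: Xw\in Cw\}$.
\end{itemize}

\section{Preliminaries on differential modules}

This section collects the facts on Liouville numbers and on the formal classification that are used later.

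\subsection{Liouville numbers}

\begin{lemma}\label{lem:liouville}
\begin{enumerate}
\item We have $\sL\subset\Z_p$, $\sL+\Z=\sL$ and $\sL\cap\Q=\emptyset$.
\item Let $\Gamma$ be a free abelian group of finite rank. There is a homomorphism $\alpha\colon\Gamma\to\Z_p$ such that $\alpha(\chi)+r\in\sL$ for all nonzero $\chi\in\Gamma$ and all $r\in\Z_{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions of (1) are immediate. For $a\in\Q$ there is $c>0$ with $|n-a|\geqslant c/n$ for large $n$, which gives the third. For (2), note that
\[
\sL=\bigcap_{k\geqslant1}\bigcup_{n\geqslant k}\{a\in\Z_p:|n-a|<p^{-kn}\}
\]
is a countable intersection of dense open subsets of $\Z_p$. Each of the countably many maps $\alpha\mapsto\alpha(\chi)+r$ from $\Hom(\Gamma,\Z_p)$ to $\Z_p$ is continuous and open. Baire's theorem now applies.
\end{proof}

\subsection{The formal Galois group}\label{ss:formal}

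Let $R$ be the $\hK$-algebra generated by symbols $z^a$ for $a\in C$, symbols $e(q)$ for $q\in\mQ=\bigcup_m z^{-1/m}C[z^{-1/m}]$, and a variable $\ell$. The relations say that $a\mapsto z^a$ and $q\mapsto e(q)$ are homomorphisms into $R^\times$, and that $z^1=z$. Extend $\theta$ by
\[
\theta z^a=az^a,\qquad \theta e(q)=qe(q),\qquad \theta\ell=1 .
\]
The groups $\TT=\Hom(\mQ,\Gm)$, $\DD$ and $\Ga$ act on $R$ as follows, fixing the generators not listed:
\begin{itemize}
\item $t\in\TT$ sends $e(q)$ to $t(q)e(q)$;
\item $h\in\DD$ sends $z^a$ to $h(a)z^a$, hence acts on $\mQ$, and sends $e(q)$ to $e(hq)$;
\item $s\in\Ga$ sends $\ell$ to $\ell+s$.
\end{itemize}
This defines an action of $\Pi$ that commutes with $\theta$. We use the Hukuhara--Turrittin--Levelt classification in the following form (see \cite[\S3.2 and Chapter~10]{vdPS} and \cite{Katz}).

\begin{theorem}\label{thm:formal}
The ring $R$ is a domain, its fraction field has constants $C$, and $R^\Pi=\hK$. For a differential module $(M,\nabla)$ over $\hK$, put $\omega(M)=(R\otimes M)^{\nabla=0}$. Then $R\otimes_C\omega(M)\to R\otimes M$ is an isomorphism, and $\omega$ is a tensor equivalence between differential modules over $\hK$ and representations of $\Pi$.
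\end{theorem}

For a module $M$ over $K$, write $\widehat M=\hK\otimes M$ and $\omega(M)=\omega(\widehat M)$. The Galois group $G\subset\GL(\omega(M))$ is the Tannakian group of the category generated by $M$, with fiber functor $\omega$. A representation $W$ of $G$ therefore corresponds to a module $M_W$ over $K$, and the $G$-stable subspaces of $W$ correspond to the submodules of $M_W$. Completion induces $\rho\colon\Pi\to G$, which we call the \emph{formal type} of $M$. The module is regular singular when $\rho(\TT)=1$.

\begin{lemma}\label{lem:weights}
The functor $W\mapsto W_a$ is exact. If $a\notin\Q$, then $\End(W)_{ja}=0$ for large $j$, and $\bigoplus_{j\geqslant1}\End(W)_{ja}$ is a nilpotent algebra.
\end{lemma}

\begin{proof}
Exactness holds because $\TT$ and $\DD$ act through diagonalizable groups. The classes $ja\in C/\Z$ are distinct, $\End(W)$ has finitely many weights, and weights add under composition.
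\end{proof}

\subsection{Indicial polynomials}

A nonzero operator $\Lambda\in\hK[\theta]$ can be written as $z^v\sum_{k\geqslant0}z^k\Lambda_k(\theta)$, with $\Lambda_k\in C[\theta]$ and $\Lambda_0\neq0$. We call $\Lambda_0$ its \emph{indicial polynomial}.

\begin{lemma}\label{lem:indicial}
Let $W\subset R$ be the solution space of $\Lambda$. If $\Lambda_0(a)=0$, then $W_a\neq0$.
\end{lemma}

\begin{proof}
After adding an integer to $a$, we may assume that $\Lambda_0(a+n)\neq0$ for $n\geqslant1$. Put $c_0=1$ and define $c_n$ by $\Lambda_0(a+n)c_n=-\sum_{k=1}^n\Lambda_k(a+n-k)c_{n-k}$. Then $z^a\sum c_nz^n$ is a nonzero element of $W_a$.
\end{proof}

For a polynomial $\Phi\in K[Y_0,\dots,Y_s]$ and $f\in\hK$, we abbreviate $\Phi(f,\theta f,\dots,\theta^sf)$ to $\Phi(f)$. The \emph{linearization} of $\Phi$ at $f$ is the operator $\sum_i(\partial\Phi/\partial Y_i)(f)\,\theta^i$.

\section{A convergence criterion}

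This section proves the following statement and converts it into one about modules. When $\Phi$ is linear, it is Clark's theorem.

\begin{theorem}\label{thm:scalar}
Let $f\in\hK$. Assume that
\begin{enumerate}
\item $Pf=0$ for some nonzero operator $P\in K[\theta]$;
\item $\Phi(f)=0$ for some $\Phi\in K[Y_0,\dots,Y_s]$ whose linearization at $f$ is nonzero and has no indicial root in $\sL$.
\end{enumerate}
Then $f\in K$.
\end{theorem}

No condition is imposed on the indicial roots of $P$.

\subsection{Exceptional indices}

Fix $a_1,\dots,a_d\in C$. Call an integer $n\geqslant1$ \emph{exceptional} if $|n-a_i|<p^{-n}$ for some $i$, and \emph{ordinary} otherwise. Let $n_1<n_2<\cdots$ be the exceptional integers. There may be finitely many of them, or none.

\begin{lemma}\label{lem:exceptional}
\begin{enumerate}
\item For each $m\geqslant1$, the sum of $\log^+|n-a_i|^{-1}$ over all $i$ and all ordinary $n\leqslant m$ is at most $2dm$.
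\item For each $D\geqslant1$, we have $\sum_{j\leqslant k}D^{k-j}n_j=O(n_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $i$, and choose an ordinary $l\leqslant m$ that minimizes $|l-a_i|$. Its term is at most $l\leqslant m$. Any other ordinary $n\leqslant m$ satisfies $|n-l|\leqslant|n-a_i|$. The remaining terms therefore contribute at most $\log|(l-1)!\,(m-l)!|^{-1}\leqslant m$.

(2) We may assume that the sequence is infinite. If $n<n'$ are exceptional for the same $a_i$, then $p^n$ divides $n'-n$, so $n'>p^n$. By the pigeonhole principle $n_{j+d}>p^{n_j}$, and hence $n_{j+d}\geqslant(2D)^dn_j$ for large $j$. It follows that $n_j\leqslant c\,(2D)^{j-k}n_k$ for all $j\leqslant k$, with $c$ independent of $j$ and $k$. Summing over $j$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

\noindent\textbf{Step 1} (Two recursions). We begin with the usual truncation argument for formal solutions, as in \cite{Mal}. Multiplying $f$ by a power of $z$ shifts the indicial roots by an integer. We may thus assume that $f\in C[\![z]\!]$, and also that $P$ and $\Phi$ have coefficients in $\mO$. Let $D\geqslant1$ bound the degree of $\Phi$. After scaling $\Phi$, write its linearization as
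\[
\Lambda=z^v\bigl(J_0(\theta)+z(\cdots)\bigr),\qquad J_0\text{ monic}.
\]

Take $N>v$ and write $f=f_0+z^Nu$, where $f_0$ is a polynomial and $u\in zC[\![z]\!]$. Taylor's formula gives
\[
0=\Phi(f_0)+\Lambda'(z^Nu)+z^{2N}\Psi(u).
\]
Here $\Lambda'\in\mO[\theta]$ is the linearization at $f_0$, and $\Psi$ is a differential polynomial over $\mO$ of degree at most $D$. Since $\Lambda'\equiv\Lambda\bmod z^{N+1}$, division by $z^{N+v}$ yields
\begin{equation}\label{eq:nonlinear}
J(\theta)u=z\,\Theta(u),\qquad J(\theta)=J_0(\theta+N),
\end{equation}
where $\Theta$ has degree at most $D$. The coefficients of $\Theta$ lie in $\mO$. This is clear except for the constant term, which lies in $K$ and has no pole by \eqref{eq:nonlinear}.

For $N$ large, the same argument applied to $P$ gives
\begin{equation}\label{eq:linear}
I(\theta)u=z\,\Theta'(u),
\end{equation}
with $I$ monic and $\Theta'$ a differential polynomial over $\mO$ of degree at most $1$. We take $N$ so large that $I$ and $J$ vanish at no positive integer. Finally, after substituting $\varepsilon z$ for $z$ with $\varepsilon$ small, the coefficients of $z\Theta$ and $z\Theta'$ are power series whose own coefficients have absolute value at most $1$.

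\medskip
\noindent\textbf{Step 2} (Two inequalities). Write $u=\sum u_nz^n$, and put $b_n=\log\max(1,|u_1|,\dots,|u_n|)$, with $b_0=0$. We must show that $b_n=O(n)$. Let $a_1,\dots,a_d$ be the roots of $I$, with multiplicity. Integers have absolute value at most $1$, so the coefficient of $z^n$ in \eqref{eq:linear} gives
\begin{equation}\label{eq:ineq1}
b_n\leqslant b_{n-1}+\sum_{i}\log^+|n-a_i|^{-1}.
\end{equation}
As $J$ has no root in $\sL$, there is $c\geqslant0$ with $|J(n)|\geqslant p^{-cn}$ for all $n\geqslant1$. Hence \eqref{eq:nonlinear} gives
\begin{equation}\label{eq:ineq2}
b_n\leqslant cn+\max\{b_{m_1}+\dots+b_{m_D} : m_i\geqslant0,\ m_1+\dots+m_D<n\}.
\end{equation}

\medskip
\noindent\textbf{Step 3} (Alternating between them). Let $n_1<n_2<\cdots$ be the exceptional integers for $a_1,\dots,a_d$. Put $n_0=0$, and put $n_{k+1}=\infty$ if there are only $k$ exceptional integers. Define $\beta_0=0$ and $\beta_k=(2d+c)n_k+D\beta_{k-1}$. We claim that
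\begin{equation}\label{eq:induction}
b_m\leqslant 2dm+\beta_k\qquad\text{for all } m<n_{k+1}.
\end{equation}

For $k=0$ this follows from \eqref{eq:ineq1} and Lemma~\ref{lem:exceptional}(1). Assume it for $k-1$. Then it holds for $k$ when $m<n_k$, since $\beta_k\geqslant\beta_{k-1}$. At $m=n_k$ we use \eqref{eq:ineq2}, which gives
\[
b_{n_k}\leqslant cn_k+2dn_k+D\beta_{k-1}=\beta_k .
\]
For $n_k<m<n_{k+1}$, all integers in $(n_k,m]$ are ordinary. So \eqref{eq:ineq1} and Lemma~\ref{lem:exceptional}(1) give $b_m\leqslant b_{n_k}+2dm$. This proves \eqref{eq:induction}.

By Lemma~\ref{lem:exceptional}(2) we have $\beta_k=O(n_k)$. Applying \eqref{eq:induction} with $n_k\leqslant m<n_{k+1}$, we obtain $b_m=O(m)$. \qed

\subsection{Horizontal vectors on a subvariety}

\begin{proposition}\label{prop:module}
Let $E$ be a differential module over $K$, and let $y\in\widehat E$ be horizontal. Let $F_1,\dots,F_r\in\Sym(E^\vee)$ be polynomial functions on $E$ that vanish at $y$. Suppose that
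\[
T=\bigcap_j\ker\bigl(dF_j(y)\colon\widehat E\to\hK\bigr)
\]
is a differential submodule of $\widehat E$, and that $\omega(T)$ has no Liouville weight. Then $y\in E$.
\end{proposition}

\begin{proof}
Let $n$ be the rank of $E$. By the cyclic vector lemma there is $\varphi\in E^\vee$ such that the vectors $\varphi_i=\nabla^i\varphi$, for $0\leqslant i<n$, form a basis. Put $f=\varphi(y)$. Since $y$ is horizontal, $\varphi_i(y)=\theta^if$. Hence $f$ satisfies a linear equation $Pf=0$ of order $n$ over $K$, and it suffices to show that $f\in K$.

The restriction of $\varphi$ to $T$ is a cyclic vector of $T^\vee$. Let $\Lambda\in\hK[\theta]$ be its monic minimal operator, which has order $\dim T$. Evaluation of $\varphi$ identifies $\omega(T)$ with the solution space of $\Lambda$ in $R$, compatibly with $\Pi$. By Lemma~\ref{lem:indicial}, no indicial root of $\Lambda$ lies in $\sL$. If $T=\widehat E$, then we may take $P=\Lambda$, and Theorem~\ref{thm:scalar} applies with $\Phi$ linear.

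Suppose now that $T\neq\widehat E$. Write $F_j=\Phi_j(\varphi_0,\dots,\varphi_{n-1})$, with $\Phi_j$ a polynomial over $K$. Then $\Phi_j(f)=0$, and the linearization $\Lambda^{(j)}$ of $\Phi_j$ at $f$ satisfies $\Lambda^{(j)}(\nabla)\varphi=dF_j(y)$. The linear form $\Lambda(\nabla)\varphi$ vanishes on $T$, so it equals $\sum c_j\,dF_j(y)$ for some $c_j\in\hK$. All the operators involved have order less than $n$, and therefore $\Lambda=\sum c_j\Lambda^{(j)}$.

Choose $c_j'\in K$ so close to $c_j$ in the $z$-adic topology that $\sum c'_j\Lambda^{(j)}$ has the same indicial polynomial as $\Lambda$. Theorem~\ref{thm:scalar} then applies with $\Phi=\sum c_j'\Phi_j$.
\end{proof}

\section{The density theorem}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $H\subset G$ be generated by $\rho(\Pi)$ and the sets $\exp(\fg_a)$ with $a\in\sL$, and put $\fh=\Lie H$. Then $\fh$ contains each of these $\fg_a$. By Lemma~\ref{lem:weights}, the representation $\fg/\fh$ of $\Pi$ has no Liouville weight. Choose a representation $W$ of $G$ and a line $Cw\subset W$ whose stabilizer is $H$. We will show that this line is $G$-stable.

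The group $\Pi$ acts on $Cw$ by a character $\chi$. A module of rank one over $\hK$ can be written as $\nabla=\theta+b$ with $b\in C[z^{-1}]$. So there is a module $N$ of rank one over $K$ with $\omega(N)=\chi^{-1}$. Put $E=M_W\otimes N$, so that $\omega(E)=W\otimes\chi^{-1}$. The vector $y=w\otimes1$ is fixed by $\Pi$. It is therefore a horizontal element of $(R\otimes E)^\Pi=\widehat E$.

Let $X\subset W$ be the Zariski closure of $C^\times Gw$. This orbit is open in $X$, and the tangent space of $X$ at $w$ is $Cw+\fg w$. The ideal of $X$ is homogeneous, and its graded pieces $I_k\subset\Sym^k(W^\vee)$ are $G$-stable. They correspond to submodules of $\Sym^k(M_W^\vee)$. After twisting by $N^{-k}$, these become $K$-subspaces $\mathcal I_k\subset\Sym^k(E^\vee)$. Under the isomorphism $R\otimes E\cong R\otimes_CW$, the vector $y$ corresponds to $w$, and $R\otimes\mathcal I_k$ corresponds to $R\otimes I_k$.

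Let $F_1,\dots,F_r$ be the union of bases of the $\mathcal I_k$, for $k$ up to a degree in which the ideal of $X$ is generated. Then $F_j(y)=0$. Moreover, the common kernel $T\subset\widehat E$ of the $dF_j(y)$ satisfies
\[
R\otimes_{\hK} T=R\otimes_C(Cw+\fg w).
\]
Thus $T$ is a differential submodule, and $\omega(T)=(Cw+\fg w)\otimes\chi^{-1}$. The map $\xi\mapsto\xi w$ gives an exact sequence of representations of $\Pi$
\[
0\longrightarrow C\longrightarrow\omega(T)\longrightarrow\fg/\fh\longrightarrow0 .
\]
Hence $\omega(T)$ has no Liouville weight, and Proposition~\ref{prop:module} shows that $y\in E$.

It follows that $Ky\otimes N^{-1}$ is a submodule of $M_W$ with fiber $Cw$. So $Cw$ is $G$-stable, and $H=G$.
\end{proof}

\begin{remark}
The identity component of $\rho(\Pi)$ is commutative, so the weights of $\DD$ on its Lie algebra are rational. Consequently, the Galois group equals the formal Galois group if and only if $\fg$ has no Liouville weight.
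\end{remark}

\section{Equations with prescribed Galois group}

This section proves Theorem~\ref{thm:realization}, and we keep its notation. If $W$ is a representation of $\GL(V)$, then elements of $\GL(V)$ act on $W$ through the representation, and elements of the Lie algebra $\End(V)$ act through its differential.

\subsection{The formal model}

We start from the usual normal form with Laurent polynomial coefficients (compare \cite{Katz}). Let $\nu\in\fg$ be the nilpotent element with $\rho(s)=\exp(s\nu)$ for $s\in\Ga$. Choose a representative in $C$ for each weight of $\DD$ on $V$, and let $A\in\End(V)$ act on each weight space by that representative. Let $\pi_q$ be the projector onto the weight space of $\TT$ attached to $q\in\mQ$, and put
\[
\mathbf e=\sum_qe(q)\pi_q,\qquad \mathbf q=\sum_q q\,\pi_q,\qquad Y_0=z^A\,\mathbf e\exp(\ell\nu)\in\GL(V\otimes R).
\]
The element $\nu$ commutes with $A$ and with the $\pi_q$.

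\begin{lemma}\label{lem:model}
\begin{enumerate}
\item We have $\sigma(Y_0)=Y_0\rho(\sigma)$ for $\sigma\in\Pi$. The matrix
\[
B_0=\theta(Y_0)Y_0^{-1}=A+z^A(\mathbf q+\nu)z^{-A}
\]
has entries in $C[z^{\pm1}]$.
\item Let $W$ be a representation of $\GL(V)$, and let $Cw\subset W$ be a $\Pi$-stable line. Then $\nu w=0$. There are $b\in C$ and $q\in z^{-1}C[z^{-1}]$ such that $m_w=z^{-b}z^Aw$ lies in $W[z^{\pm1}]$ and $Y_0w=z^be(q)\,m_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is clear for $\sigma$ in $\TT$ or $\Ga$. For $h\in\DD$ we have $h(z^A)=z^A\rho(h)$ and $\rho(h)\pi_q\rho(h)^{-1}=\pi_{hq}$. The latter gives $h(\mathbf e)=\rho(h)^{-1}\mathbf e\rho(h)$, and the identity follows. The entries of $B_0$ are thus $\DD$-invariant finite combinations of powers of $z$, which proves (1).

For (2), let $q$ and $b$ be the weights of $w$ under $\TT$ and $\DD$. Then $q$ is fixed by $\DD$. The eigenvalues of $A$ on $W$ reduce modulo $\Z$ to the weights of $\DD$, so those occurring in $w$ lie in $b+\Z$. Finally, $\nu$ is nilpotent and preserves $Cw$, so it kills $w$.
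\end{proof}

\subsection{Elementary gauge transformations}

Fix $a\in\sL$. For $X\in\End(V)_a$, put $\widetilde X=z^{-a}z^AXz^{-A}$. This matrix has entries in $C[z^{\pm1}]$.

\begin{lemma}\label{lem:gauge}
There is an integer $c\geqslant0$ with the following property. Let $X\in\fg_a$, $\varepsilon\in C$ and $n>c$, and put $X'=\varepsilon(n-a-\ad\nu)^{-1}X$. Then $\widetilde{X'}$ involves only powers $z^i$ with $-c\leqslant i\leqslant c$, and there is $u\in\GL(V\otimes C[z])$ such that
\begin{enumerate}
\item $\theta(uY_0)=(B_0+\varepsilon z^n\widetilde X)\,uY_0$;
\item $u\equiv1+z^n\widetilde{X'}\bmod z^{2n-c}$;
\item $um_w=m_w$ whenever $Cw$ is a $G$-stable line in a representation of $\GL(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=n-a\neq0$. Since $\ad\nu$ is nilpotent and preserves weights, we may define
\[
h_0=1,\qquad h_j=(j\delta-\ad\nu)^{-1}(\varepsilon Xh_{j-1})\in\End(V)_{ja}.
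\]
In particular $h_1=X'$. By Lemma~\ref{lem:weights}, $h(t)=\sum h_jt^j$ is a polynomial whose degree is bounded independently of $X$, $\varepsilon$ and $n$, and $h(t)-1$ is nilpotent. The recursion says that
\begin{equation}\label{eq:h}
\delta t\,\frac{dh}{dt}+h\nu=(\nu+\varepsilon tX)h .
\end{equation}

Substitute $t=z^{n-a}$, so that $\theta t=\delta t$, and set
\[
u=z^Ah(t)z^{-A}=\sum_j z^{jn}\bigl(z^{-ja}z^Ah_jz^{-A}\bigr).
\]
Each bracket is a Laurent polynomial. Its exponents have the form $\lambda-\mu-ja$, with $\lambda$ and $\mu$ eigenvalues of $A$, so they lie in a fixed interval $[-c,c]$. For $n>c$, the matrix $u$ is a polynomial in $z$, and so is its inverse because $u-1$ is nilpotent. This also proves (2).

Next, $h$, $X$ and $\nu$ commute with $\mathbf e$. Hence $uY_0=z^A\mathbf e\,h(t)\exp(\ell\nu)$, and (1) follows from \eqref{eq:h}.

For (3), the nilpotent elements $X,\nu\in\fg$ both kill $w$. Write $h(t)w=\sum w_jt^j$, with $w_0=w$. Equation \eqref{eq:h} gives $(j\delta-\nu)w_j=\varepsilon Xw_{j-1}$ for $j\geqslant1$. By induction $w_j=0$ for $j\geqslant1$. So $h(t)w=w$, which is (3).
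\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}

Choose a representative $a$ and a basis of $\fg_a$ for each of the finitely many Liouville weights of $\fg$ modulo $\Z$. Let $(X_k,a_k)_{k\geqslant1}$ be a sequence in which each resulting pair (basis vector, weight) occurs infinitely often. Let $c$ be as in Lemma~\ref{lem:gauge} for all these weights. If $\fg$ has no Liouville weight, we take $B=B_0$ and $g=1$ below, and only Step 2 is needed.

\medskip
\noindent\textbf{Step 1} (Construction of the equation). Put $g_0=1$ and $n_0=0$. Suppose that $g_{k-1}\in\GL(V\otimes C[z])$ has been defined. Since $a_k\in\sL$, we can choose $n_k>\max(c,2n_{k-1})$ such that
\begin{itemize}
\item $|n_k-a_k|\leqslant p^{-2kn_k}$;
\item the coefficients of $g_{k-1}$, $g_{k-1}^{-1}$ and $g_{k-1}\widetilde X_kg_{k-1}^{-1}$ have norm at most $p^{n_k}$;
\item the last of these three matrices involves only powers $z^i$ with $-n_k/2\leqslant i\leqslant n_k/2$.
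\end{itemize}
Put $\varepsilon_k=p^{kn_k}$. Let $u_k$ be given by Lemma~\ref{lem:gauge} for $(X_k,\varepsilon_k,n_k)$, and set $g_k=g_{k-1}u_k$. By part (1) of that lemma, $g_kY_0$ is a fundamental matrix for
\[
B_k=B_{k-1}+\varepsilon_kz^{n_k}\,g_{k-1}\widetilde X_kg_{k-1}^{-1}.
\]
The added term is a polynomial of degree at most $2n_k$, vanishing to order at least $n_k/2$, with coefficients of norm at most $p^{-(k-1)n_k}$. Hence the $z$-adic limit $B=\lim B_k$ is the sum of $B_0$ and an entire series.

The $g_k$ converge $z$-adically to some $g\in\GL(V\otimes C[\![z]\!])$. Passing to the limit in $\theta g_k=B_kg_k-g_kB_0$, we find that $Y=gY_0$ satisfies $\theta Y=BY$. We also have $\sigma(Y)=Y\rho(\sigma)$ for $\sigma\in\Pi$.

Let $M=K\otimes V$ with $\nabla=\theta-B$, and identify $V$ with $\omega(M)$ by $v\mapsto Yv$. Then $M$ has formal type $\rho$. Let $H\subset\GL(V)$ be its Galois group, which contains $\rho(\Pi)$. For a representation $W$ of $\GL(V)$, the module $M_W$ is $K\otimes W$ with $\nabla=\theta-B$, and its horizontal vectors over $R$ are the $Yw$ with $w\in W$.

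\medskip
\noindent\textbf{Step 2} (The inclusion $H\subset G$). Write $G$ as the stabilizer in $\GL(V)$ of a line $Cw\subset W$. Lemma~\ref{lem:gauge}(3) gives $gm_w=m_w$. So $Yw=z^be(q)m_w$, with the notation of Lemma~\ref{lem:model}. It follows that $Km_w$ is a submodule of $M_W$ with fiber $Cw$. Therefore $H$ stabilizes $Cw$, and $H\subset G$.

\medskip
\noindent\textbf{Step 3} (The inclusion $G\subset H$). By the hypothesis on $G$, it suffices to show that each chosen basis vector $X\in\fg_a$ lies in $\Lie H$. Now write $H$ as the stabilizer in $\GL(V)$ of a line $Cw\subset W$. Suppose, for a contradiction, that $Xw\neq0$.

The line $Cw$ is $\Pi$-stable, so $Yw=z^be(q)\,y$ with $y=gm_w$. We first check that $y$ converges. Since $Cw$ is $H$-stable, we have $y=\phi m$, where $\phi\in\hK^\times$ and $m$ spans a submodule of $M_W$. Comparing $\nabla y=-(b+q)y$ with $\nabla m\in Km$ gives $\theta\phi/\phi\in K$. The indicial root of this first order equation is the integer $\operatorname{ord}_z\phi$. So $\phi\in K$ by Theorem~\ref{thm:scalar}, and $|y|_r<\infty$ for some $0<r\leqslant1$.

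The matrix coefficients of $W$ are polynomials in the entries of an element of $\GL(V)$ and of its inverse. The choice of $n_k$ therefore gives a constant $\kappa$, independent of $k$, with
\begin{equation}\label{eq:upper}
|g_{k-1}^{-1}y|_r\leqslant p^{\kappa n_k}.
\end{equation}

Take $k$ large with $(X_k,a_k)=(X,a)$. Write $n=n_k$, $\delta=n-a$ and $X'=\varepsilon_k(\delta-\ad\nu)^{-1}X$. By Lemma~\ref{lem:gauge}(2) and the inequality $n_{k+1}>2n$,
\[
g_{k-1}^{-1}g=u_ku_{k+1}\cdots\equiv1+z^n\widetilde{X'}\pmod{z^{2n-c}}.
\]
Expanding the representation $W$ to first order at the identity, we obtain
\[
g_{k-1}^{-1}y=m_w+z^{n-a-b}z^AX'w+O(z^{2n-c'}),
\]
with $c'$ independent of $k$. The exponents in the middle term differ from $n$ by a bounded amount. For large $k$, the three terms thus involve disjoint sets of powers of $z$. The coefficients of the middle term are the components of $X'w$ in the eigenspaces of $A$. So \eqref{eq:upper} implies that $|X'w|\leqslant p^{\kappa'n}$, with $\kappa'$ independent of $k$.

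On the other hand, $\nu w=0$ gives $(\delta-\nu)X'w=\varepsilon_kXw$. Let $s\geqslant0$ be maximal with $\nu^sXw\neq0$. Expanding $(\delta-\nu)^{-1}$ in powers of $\nu$, we get
\[
\nu^sX'w=\varepsilon_k\delta^{-1}\,\nu^sXw .
\]
Since $|\varepsilon_k\delta^{-1}|\geqslant p^{kn}$, the norm $|X'w|$ is at least a fixed positive multiple of $p^{kn}$. This is impossible for large $k$. Hence $Xw=0$ and $X\in\Lie H$. \qed

\section{Proof of the main theorem}

It remains to translate Theorems~\ref{thm:density} and~\ref{thm:realization} into a condition on $G$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1} (Necessity). Let $G$ be a Galois group over $K$, with formal type $\rho$. Put $T=\rho(\TT)$, $D=\rho(\DD)$, $S=D^\circ$ and $U=\rho(\Ga)$.

We have $\Q/\Z=\Z_{(p)}/\Z\oplus\Z[1/p]/\Z$, and the second summand injects into $C/\Z_p$. The groups of $p$-power roots of unity and of prime-to-$p$ roots of unity are divisible. We can therefore choose $h_p,h'\in\Hom(C/\Z,C^\times)$ such that
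\begin{itemize}
\item $h_p$ takes values in $\mu_{p^\infty}$, is injective on $\Z[1/p]/\Z$, and is trivial on $\Z_p/\Z$;
\item $h'$ takes values in the roots of unity of order prime to $p$, and is injective on $\Z_{(p)}/\Z$.
\end{itemize}
The element $\gamma=\rho(h_ph')$ has finite order, and $\gamma_p=\rho(h_p)$. The character group of $D$ embeds in $C/\Z$, and $h_ph'$ is injective on its torsion subgroup. Hence $\gamma$ generates $D/S$.

Let $L$ be the connected group generated by $S$ and the sets $\exp(\fg_a)$ with $a\in\sL$. It is normalized by $D$ and $U$. It is centralized by $T$, because $\fg_a\subset\fg^T$ and the connected group $S$ acts trivially on the torus $T$. By Theorem~\ref{thm:density}, $L$ is normal in $G$, and
\[
G=LTU\langle\gamma\rangle,\qquad G^\circ=LTU .
\]
This proves (i). It also shows that $T\subset Z$ and that $G^\circ/L$ is commutative.

The normal subgroup $L_\gamma$ contains $S$, so its Lie algebra contains every nontrivial weight space of $S$ in $\fg$. Liouville numbers are irrational, so this includes the $\fg_a$ with $a\in\sL$. Thus $L\subset L_\gamma$, and $G/L_\gamma Z$ is a quotient of $U\times\langle\gamma\rangle$. This proves (ii). If the module is regular singular, then $T=1$ and the same holds for $G/L_\gamma$.

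Since $G^\circ/L$ is commutative, the subgroup generated by $L$ and the tori commuting with $\gamma$ is normal in $G$. It therefore equals $L_\gamma$. The element $\gamma_p$ is a power of $\gamma$, so it centralizes these tori, including $S$. It acts trivially on each $\fg_a$ with $a\in\sL$, because $\sL\subset\Z_p$. This proves (iii).

\medskip
\noindent\textbf{Step 2} (Sufficiency). Let $\gamma$ have order $m$ and satisfy (i)--(iii). Let $S$ be a maximal torus of the centralizer of $\gamma$. Every torus commuting with $\gamma$ is conjugate to a subtorus of $S$, so $L_\gamma$ is the normal closure of $S$.

Let $\fn$ be the sum of the nontrivial weight spaces of $S$ in $\fg$. Since $\fg=\fg^S\oplus\fn$, the Lie algebra generated by $\Lie S$ and $\fn$ is a $\gamma$-stable ideal. It is the Lie algebra of the connected group generated by $S$ and the exponentials of these weight spaces. By (i) this group is normal in $G$, so it equals $L_\gamma$.

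By (ii), the diagonalizable group $S\langle\gamma\rangle$ acts trivially on $\Lie(G/L_\gamma Z)$, and this Lie algebra is spanned by one nilpotent element, possibly zero. Lift that element to $\fg^{S\langle\gamma\rangle}$, and let $\nu$ be the nilpotent part of the lift. Then $\nu$ is fixed by $S$ and $\gamma$, and
\begin{equation}\label{eq:span}
\fg=\Lie L_\gamma+\Lie Z+C\nu .
\end{equation}

We now define $\rho\colon\Pi\to G$ on each of the three factors.
\begin{itemize}
\item On $\Ga$, put $\rho(s)=\exp(s\nu)$.
\item Identify $\langle\gamma\rangle$ with $\mu_m$, and choose $\alpha\colon X^*(S)\to\Z_p$ as in Lemma~\ref{lem:liouville}(2). The map $X^*(S)\oplus\Z/m\to C/\Z$ given by $(\chi,j)\mapsto\alpha(\chi)+j/m$ is injective. It defines a surjection $\DD\to S\times\mu_m$, which we compose with multiplication into $G$.
\item The $C[\mu_m]$-module $z^{-1/m}C[z^{-1/m}]\subset\mQ$ contains each character of $\mu_m$ with infinite multiplicity. So there is a $\mu_m$-equivariant injection of $X^*(Z)$ into it. This defines a surjection $\TT\to Z$.
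\end{itemize}
These maps combine to a homomorphism, because $Z$ commutes with $S$ and $\nu$, the element $\nu$ is fixed by $S\langle\gamma\rangle$, and the last map is equivariant.

The group $\TT$ acts trivially on $\fg$, since $Z$ is central in $G^\circ$. The weights of $\DD$ on $\fn$ have the form $\alpha(\chi)+j/m$ with $\chi\neq0$. By (iii), the character $j$ is trivial on the $p$-primary part of $\mu_m$, which means that $j/m\in\Z_{(p)}$. All these weights therefore lie in $\sL$.

It follows that $\rho(\Pi)$ and the sets $\exp(\fg_a)$ with $a\in\sL$ generate a group containing $L_\gamma$, $Z$, $\exp(C\nu)$ and $\gamma$. By \eqref{eq:span} and (i), this group is $G$. Theorem~\ref{thm:realization} now shows that $G$ is a Galois group over $K$. If (ii) holds with $Z$ replaced by the trivial group, the same construction has $\rho(\TT)=1$ and gives a regular singular module.
\end{proof}

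\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) We always have $L_\gamma Z\subset L(G)$, so the condition is necessary. Conversely, take $\gamma=1$. Then $L_\gamma=L(G)$, and the criterion for regular singular modules is satisfied.

(2) Let $G'$ be the derived group of $G^\circ$, and let $\gamma$ be an element of finite order that generates $G/G^\circ$. An automorphism of finite order of a nonzero semisimple Lie algebra has a nonzero reductive algebra of fixed points \cite{BM}. Hence the product of the simple factors in any one $\gamma$-orbit contains a nontrivial torus commuting with $\gamma$. It follows that $G'\subset L_\gamma$. Thus $L_\gamma Z=G^\circ$, and condition (ii) holds. Moreover $L_\gamma$ is generated by $G'$ and the tori commuting with $\gamma$. Condition (iii) therefore says exactly that $\gamma_p$ centralizes $G'$. This forces the action on the Dynkin diagram to have order prime to $p$.

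Conversely, assume the stated condition and fix a pinning of $G'$. The stabilizer of the pinning in $G$ meets every component of $G$. Every component of this stabilizer contains an element of finite order \cite[Lemme~5.11]{BS}. So we may choose $\gamma$ as above that preserves the pinning. Then $\gamma_p$ preserves the pinning and acts trivially on the diagram, so it centralizes $G'$.

(3) Here $Z=1$. An element $\gamma$ outside the identity component acts on $\mathrm{SO}_2$ by inversion, so it commutes with no nontrivial torus. Hence $L_\gamma=1$, and condition (ii) fails because $G$ is not commutative.
\end{proof}

\end{document}
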